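\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{On the selection of potentials and plans\\ in entropic optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for the quadratic cost and arbitrary compactly supported marginals in the plane, the Schr\"odinger potentials converge at zero temperature and the entropic plans satisfy a large deviation principle. The Kantorovich potentials need not be unique: the limit is the only pair which solves a system of Max-Plus balance equations. The same holds in any dimension if one support is made of countably many Lipschitz-connected pieces.\\
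The dimension two is optimal: in $\R^3$ both conclusions fail for some smooth compactly supported densities. We also show that, for the quadratic cost, the plans themselves may diverge already in the plane.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper deals with the \emph{selection problem in entropic optimal transport}. Given two probabilities $\mu$, $\nu$ and a cost $c$, one minimizes
\begin{equation}\label{eq-eot}
\int c\,d\pi+\eps H(\pi\,|\,\mu\otimes\nu)
\end{equation}
over the couplings $\pi$ of $\mu$ and $\nu$. Here $H$ is the relative entropy and $\eps>0$ plays the role of a temperature. The minimizer is a Gibbs measure,
\begin{equation}\label{eq-gibbs}
d\pi_\eps(x,y)=e^{(f_\eps(x)+g_\eps(y)-c(x,y))/\eps}\,d\mu(x)\,d\nu(y),
\end{equation}
and $f_\eps$, $g_\eps$ are called the \emph{Schr\"odinger potentials}. At positive temperature the plan is unique, and so are the potentials, up to a constant. For $\eps=0$ one recovers the Monge--Kantorovich problem, which may have many optimal plans and many dual solutions, called \emph{Kantorovich potentials}.

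As $\eps\to0$, the accumulation points of $\pi_\eps$ are optimal plans (see \cite{Leonard}), and Nutz and Wiesel \cite{NW} proved that those of $(f_\eps,g_\eps)$ are Kantorovich potentials. Hence there is convergence whenever the limit problem has only one solution. The selection problem is the remaining case: is there still a limit, and which solution is it?

Non-uniqueness of the Kantorovich potentials is easy to produce. It occurs when the marginals split into distant clusters with matching masses, since an additive constant can then be adjusted in each cluster (see \cite{SHM}). For finitely supported marginals, convergence of plans and potentials was proved by Cominetti and San Mart\'in \cite{CSM}. For general marginals, uniqueness is the hypothesis of the convergence theorem in \cite{NW}. It is also the hypothesis under which Bernton, Ghosal and Nutz \cite{BGN} obtain the large deviation principle for $\pi_\eps$, and on compact spaces the two questions are equivalent (see \cite{NW}). To our knowledge it was not known whether this hypothesis can be removed, even for the quadratic cost in the plane, and no example of diverging potentials was known.

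For the plans, selection theorems for the distance cost are proved in \cite{DL,NZ}, and Gw\'o\'zd\'z \cite{Gwozdz} recently showed that the limit may fail to exist for general costs. As far as we know the quadratic cost remained undecided; see also the discussion of the problem in \cite{NPPT}.

\bigskip
Our starting point is the work of Leplaideur and Mengue \cite{LM} on zero temperature limits in ergodic optimization. They integrate the equation of the eigenfunction of the transfer operator over one piece of the Aubry set. The main terms cancel, and what remains is an exact identity between exponentially small quantities. Laplace's method turns it into a Max-Plus equation involving the costs between the pieces, and uniqueness on the Max-Plus side yields convergence. In their setting this determines an eigenvalue, but in general not the eigenvector. In optimal transport we shall have one such identity for every union of pieces, and together they determine the potentials.

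\bigskip
Our first result (see Theorem \ref{theoA}) gives the convergence of the potentials and the large deviation principle without any uniqueness assumption. In dimension at most two it covers all compactly supported marginals. Our second result (see Theorem \ref{theoB}) shows that this is false from dimension three on, even for smooth densities. The last one (see Theorem \ref{theoC}) shows that the plans may diverge from dimension two on.

\subsection{Settings and results}

We use the following standard facts (see \cite{Nutz,NW}). Let $\mu$, $\nu$ be probabilities on Polish spaces, and let $c$ be continuous, bounded from below and $\mu\otimes\nu$-integrable. Then the \emph{Schr\"odinger system}
\begin{equation}\label{eq-system}
\begin{aligned}
f_\eps(x)&=-\eps\log\int e^{(g_\eps(y)-c(x,y))/\eps}\,d\nu(y),\\
g_\eps(y)&=-\eps\log\int e^{(f_\eps(x)-c(x,y))/\eps}\,d\mu(x)
\end{aligned}
\end{equation}
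has a measurable, almost everywhere finite solution, unique up to adding a constant to $f_\eps$ and subtracting it from $g_\eps$. This solution is integrable, \eqref{eq-gibbs} is the unique minimizer of \eqref{eq-eot}, and the minimum equals $\int f_\eps\,d\mu+\int g_\eps\,d\nu$. We use \eqref{eq-system} to define the potentials at every point where the cost is defined.

Unless otherwise stated, $X:=\supp\mu$ and $Y:=\supp\nu$ are {\bf compact}, and the potentials are normalized by $f_\eps(x_*)=0$ for some fixed $x_*\in X$.

A \emph{Kantorovich pair} is a pair $(f,g)\in C(X)\times C(Y)$ such that
$$I(x,y):=c(x,y)-f(x)-g(y)$$
is non-negative and has zero integral for some coupling. Since $\int I\,d\pi-\int c\,d\pi$ does not depend on the coupling $\pi$, the function $I$ then vanishes on the support of every optimal plan.

\begin{definition}
A \textbf{cut} is a pair of sets $A\subset X$, $B\subset Y$, both open and closed, such that $0<\mu(A)=\nu(B)<1$. A Kantorovich pair is \textbf{balanced} if for every cut
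\begin{equation}\label{eq-balance}
\min_{A\times B^c}I=\min_{A^c\times B}I .
\end{equation}
\end{definition}

For finite weighted graphs this is, up to the sign, the max-balancing condition of Schneider and Schneider \cite{SS}.

We say that $(\pi_\eps)$ satisfies a \emph{large deviation principle} if there is a lower semi-continuous rate function $J:X\times Y\to[0,\infty]$ such that
$$\liminf_{\eps\to0}\eps\log\pi_\eps(O)\ge-\inf_OJ,\qquad \limsup_{\eps\to0}\eps\log\pi_\eps(C)\le-\inf_CJ$$
for all open sets $O$ and all closed sets $C$ of $X\times Y$.

Suppose that $X$ lies in a smooth manifold $M$ of dimension $d$ and that $c$ is continuous on $M\times Y$. The cost is \emph{semiconcave} if around each point of $X$ there are a chart onto an open ball and a constant $K$ such that, in this chart, $x\mapsto K|x|^2-c(x,y)$ is convex for every $y\in Y$. Examples are all $C^2$ costs, the squared distance on a closed Riemannian manifold, and $|x-y|$ when $X\cap Y=\emptyset$. The \emph{quadratic cost} is $\frac12|x-y|^2$ on $\R^d$. A set is \emph{Lipschitz-connected} if any two of its points are joined by a Lipschitz curve inside the set.

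\begin{maintheorem}\label{theoA}
Let the cost be semiconcave. Suppose that one of the following holds:
\begin{enumerate}
\item $d\le2$;
\item $X$ is a finite or countable union of closures of Lipschitz-connected sets.
\end{enumerate}
Then there is exactly one balanced Kantorovich pair $(f,g)$ with $f(x_*)=0$. As $\eps\to0$, $(f_\eps,g_\eps)$ converges uniformly to $(f,g)$, and $(\pi_\eps)$ satisfies a large deviation principle with rate function $c(x,y)-f(x)-g(y)$.
\end{maintheorem}

In the first case the marginals may be singular and the supports may have uncountably many components. In both cases $\nu$ is any probability on a compact metric space. When there are finitely many pieces, the mass exchanged between them decays at a rate which is a Max-Plus eigenvalue (see Proposition \ref{prop-eigen}).

\bigskip
In higher dimension some assumption on the support is necessary, and smoothness of the densities cannot replace it.

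\begin{maintheorem}\label{theoB}
Let $d\ge3$ and let $c$ be the quadratic cost. There exist probabilities $\mu$, $\nu$ with compactly supported $C^\infty$ densities on $\R^d$ such that:
\begin{enumerate}
\item the optimal plan is unique and is induced by a bi-Lipschitz map;
\item $f_\eps$ does not converge as $\eps\to0$, not even in $\mu$-measure, whatever the choice of the additive constants;
\item $(\pi_\eps)$ satisfies no large deviation principle.
\end{enumerate}
\end{maintheorem}

For the plans the threshold is one dimension lower.

\begin{maintheorem}\label{theoC}
Let $d\ge2$ and let $c$ be the quadratic cost. There exist compactly supported probabilities $\mu$, $\nu$ on $\R^d$ such that $\pi_\eps$ has no weak limit as $\eps\to0$.
\end{maintheorem}

\begin{remark}
On the line the optimal plan for the quadratic cost is unique. The three theorems thus settle the existence of the limits for this cost: \emph{the plans converge for all compactly supported marginals on $\R^d$ if and only if $d=1$, and the potentials do so if and only if $d\le2$.} By Brenier's theorem \cite{Brenier}, the marginals in Theorem \ref{theoC} cannot be absolutely continuous.
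\end{remark}

\subsection{Plan of the paper}

Section \ref{sec-prelim} collects the facts we need on accumulation points and on the dependence on the marginals at fixed temperature.

Section \ref{sec-A} contains the proof of Theorem \ref{theoA}. Accumulation points are balanced, and the difference of two balanced potentials takes all the values of an interval. A Sard-type theorem shows that this interval is a point.

Section \ref{sec-B} is devoted to Theorem \ref{theoB}. We use Theorem \ref{theoA} to compute the selected potential for an increasing sequence of supports, and then we superpose them with rapidly decreasing masses.

Theorem \ref{theoC} is proved in Section \ref{sec-C} by a Baire argument. Appendix \ref{sec-app} shows that compactness cannot be dropped in Theorem \ref{theoA}.

\subsection{Motivations}

Sinkhorn's algorithm computes the Schr\"odinger potentials, and they are commonly used in place of Kantorovich potentials. When the data are clustered it is natural to ask what is being approximated. Equation \eqref{eq-balance} gives the answer: the constants are adjusted so that the cheapest way out of any group of clusters costs the same as the cheapest way in.

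A second motivation is the comparison with lattice systems. There, the selection is very sensitive to the interaction: the stability theorem of \cite{LM} requires exponentially small perturbations, and an example in the same paper shows that this is needed. In optimal transport the marginals fix the mass of each piece, and the selected potential survives any perturbation of the cost which tends to zero (see Remark \ref{rem-perturb}).

\section{Auxiliary and preliminary results}\label{sec-prelim}

The results of this section are essentially known (see \cite{Nutz,NW}). We prove them in the form we need.

\subsection{Accumulation points and Laplace's method}

\begin{lemma}\label{lem-laplace}
The family $(f_\eps,g_\eps)$ is relatively compact in $C(X)\times C(Y)$. If it converges to $(f,g)$ along a sequence $\eps_n\to0$, then $(f,g)$ is a Kantorovich pair, the large deviation principle holds along this sequence with rate function $I$, and
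\begin{equation}\label{eq-laplace}
\lim_{n\to\infty}\eps_n\log\pi_{\eps_n}(O)=-\inf_OI
\end{equation}
for every non-empty open set $O\subset X\times Y$.
\end{lemma}

\begin{proof}
By \eqref{eq-system}, $|f_\eps(x)-f_\eps(x')|\le\max_y|c(x,y)-c(x',y)|$, and similarly for $g_\eps$. The normalization bounds $f_\eps$, and then \eqref{eq-system} bounds $g_\eps$. The Arzel\`a--Ascoli theorem gives compactness.

The density of $\pi_{\eps_n}$ is $e^{-(I+o(1))/\eps_n}$, with a uniform $o(1)$. This gives the upper bound $-\inf_E I$ for every Borel set $E$. For $\eta>0$, the set $O\cap\{I<\inf_OI+\eta\}$ is open and non-empty, so it has positive $\mu\otimes\nu$-measure. This gives the lower bound.

Taking $O=X\times Y$ we get $\min I=0$. Moreover $\pi_{\eps_n}(I\ge\eta)\to0$ for every $\eta>0$. Hence any weak accumulation point of $(\pi_{\eps_n})$ is a coupling for which $I$ has zero integral.
\end{proof}

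\begin{corollary}\label{cor-two}
Suppose that $f_\eps(a)-f_\eps(b)$ has no limit for some $a,b\in X$. Then $(\pi_\eps)$ satisfies no large deviation principle, and there are no constants $k_\eps$ such that $f_\eps+k_\eps$ converges in $\mu$-measure.
\end{corollary}

\begin{proof}
There are two accumulation points $(f,g)$ and $(\tilde f,\tilde g)$ such that $f-\tilde f$ is not constant. The associated functions $I$ and $\tilde I$ differ. Rate functions are unique, so by Lemma \ref{lem-laplace} a rate function for the whole family would be equal to both. If $f_\eps+k_\eps$ converged in measure, the continuous function $f-\tilde f$ would be constant $\mu$-almost everywhere, hence on $X$.
\end{proof}

\subsection{Dependence on the marginals at fixed temperature}

In the next lemma the supports need not be compact.

\begin{lemma}\label{lem-stab}
Let $c$ be the quadratic cost and fix $\eps>0$. Let $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly on $\R^d$, with $\sup_n\int e^{|x|^2}d(\mu_n+\nu_n)<\infty$. Then the entropic plans for $(\mu_n,\nu_n)$ converge weakly to the one for $(\mu,\nu)$. Up to additive constants, the potentials converge locally uniformly on $\R^d$.
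\end{lemma}

\begin{proof}
Let $(f_n,g_n)$ be the potentials. The minimum in \eqref{eq-eot} is non-negative, so we can choose the constants such that $\int f_n\,d\mu_n=\int g_n\,d\nu_n\ge0$. Set $F_n=\frac12|\cdot|^2-f_n$ and $G_n=\frac12|\cdot|^2-g_n$. The integrals $\int F_n\,d\mu_n$ and $\int G_n\,d\nu_n$ are bounded from above, and \eqref{eq-system} reads
$$F_n(x)=\eps\log\int e^{(\langle x,y\rangle-G_n(y))/\eps}\,d\nu_n(y),$$
together with the symmetric equation. Jensen's inequality gives $F_n,G_n\ge-C(1+|\cdot|)$, with $C$ independent of $n$. Inserting this in the equations, we see that the convex functions $F_n$ and $G_n$ are locally uniformly bounded.

Hence every subsequence has a further subsequence along which they converge locally uniformly. For fixed $x$ the integrand above is at most $e^{C'(1+|y|)}$, so the moment bound allows us to pass to the limit. The limit solves \eqref{eq-system} for $(\mu,\nu)$, and uniqueness gives the convergence of the potentials. The densities in \eqref{eq-gibbs} then converge locally uniformly, which yields the convergence of the plans.
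\end{proof}

\section{Proof of Theorem \ref{theoA}}\label{sec-A}

We fix an optimal plan and denote its support by $\Gamma$. By compactness, $\Gamma$ projects onto $X$ and onto $Y$.

\subsection{A Max-Plus equation for the accumulation points}

In this subsection and the next one, $c$ is any continuous cost. The first step is the analogue of the integration over one piece in \cite{LM}.

\begin{proposition}\label{prop-balanced}
Every accumulation point of $(f_\eps,g_\eps)$ as $\eps\to0$ is balanced.
\end{proposition}

\begin{proof}
Let $(A,B)$ be a cut. Since $\pi_\eps$ is a coupling,
$$\pi_\eps(A\times B)+\pi_\eps(A\times B^c)=\mu(A)=\nu(B)=\pi_\eps(A\times B)+\pi_\eps(A^c\times B).$$
The term $\pi_\eps(A\times B)$ cancels, and we are left with
$$\pi_\eps(A\times B^c)=\pi_\eps(A^c\times B).$$
Both sets are open, compact and non-empty. Taking $\eps\log$ on both sides and using \eqref{eq-laplace} we get \eqref{eq-balance}.
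\end{proof}

\subsection{The difference of two balanced pairs has no gap}

The next proof adapts the uniqueness argument for max-balanced finite graphs (see \cite{SS}).

\begin{proposition}\label{prop-interval}
If $(f,g)$ and $(\tilde f,\tilde g)$ are balanced Kantorovich pairs, then $(f-\tilde f)(X)$ is an interval, possibly reduced to a point.
\end{proposition}

\begin{proof}
Set $u=f-\tilde f$ and $v=\tilde g-g$, so that
$$\tilde I(x,y)=I(x,y)+u(x)-v(y).$$
Both $I$ and $\tilde I$ vanish on $\Gamma$, hence $u(x)=v(y)$ there. It follows that $u(X)=v(Y)$ and that $u_\#\mu=v_\#\nu$.

Suppose that some $t$ with $\min u<t<\max u$ is not in $u(X)$, and let $\eta>0$ be its distance to this compact set. Then $A=\{u>t\}$ and $B=\{v>t\}$ form a cut. We have $\tilde I\ge I+2\eta$ on $A\times B^c$ and $\tilde I\le I-2\eta$ on $A^c\times B$. Since $(f,g)$ is balanced,
$$\min_{A\times B^c}\tilde I\ge\min_{A\times B^c}I+2\eta=\min_{A^c\times B}I+2\eta\ge\min_{A^c\times B}\tilde I+4\eta .$$
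This contradicts \eqref{eq-balance} for $(\tilde f,\tilde g)$.
\end{proof}

\subsection{The difference of two Kantorovich pairs takes few values}

We use two classical results.
\begin{itemize}
\item (Moreau \cite{Moreau}) Let $F$ be convex and continuous on a closed ball $D\subset\R^d$, and set $\widehat F(z)=\min_{x\in D}\{F(x)+\frac12|z-x|^2\}$. Then $\widehat F$ is of class $C^{1,1}$ on $\R^d$. If $\xi$ is a subgradient of $F$ at $x\in D$, then $\widehat F(x+\xi)=F(x)+\frac12|\xi|^2$ and $\nabla\widehat F(x+\xi)=\xi$.
\item (Bates \cite{Bates} for $d=2$, Sard's theorem for $d=1$) If $d\le2$, the critical values of a $C^{1,1}$ function $\R^d\to\R$ form a set of Lebesgue measure zero.
\end{itemize}
Sard-type theorems are used in a similar way for the quotient Aubry set in \cite{FFR}. The second case below is the usual argument for uniqueness on a connected support.

\begin{proposition}\label{prop-null}
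Under the assumptions of Theorem \ref{theoA}, for any two Kantorovich pairs the set $(f-\tilde f)(X)$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}
We work in a chart $U$ in which the functions $h_y(x)=K|x|^2-c(x,y)$ are convex. The functions
$$F=\max_{y\in Y}\,(h_y+g(y)),\qquad G=\max_{y\in Y}\,(h_y+\tilde g(y))$$
are convex on $U$, hence locally Lipschitz. Let $x\in X\cap U$ and pick $y$ with $(x,y)\in\Gamma$. At $x$ both maxima are attained at this $y$. Therefore
\begin{equation}\label{eq-common}
G(x)-F(x)=f(x)-\tilde f(x),\qquad \partial F(x)\cap\partial G(x)\supset\partial h_y(x)\ne\emptyset .
\end{equation}

\medskip
$\bullet$ Case 1: $d\le2$. Let $D\subset U$ be a closed ball. Take $x\in X\cap D$ and a common subgradient $\xi$ of $F$ and $G$ at $x$. Then $x+\xi$ is a critical point of the $C^{1,1}$ function $\widehat G-\widehat F$, with critical value $f(x)-\tilde f(x)$. Thus $(f-\tilde f)(X\cap D)$ has measure zero. Finitely many such balls cover $X$.

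\medskip
$\bullet$ Case 2. Let $\gamma$ be a Lipschitz curve in $X\cap U$. For almost every $t$, the maps $\gamma$, $F\circ\gamma$ and $G\circ\gamma$ are differentiable at $t$. Let $\xi$ be a common subgradient at $\gamma(t)$. The function $s\mapsto F(\gamma(s))-\langle\xi,\gamma(s)\rangle$ has a minimum at $t$, and the same holds for $G$. Hence
$$(F\circ\gamma)'(t)=\langle\xi,\gamma'(t)\rangle=(G\circ\gamma)'(t).$$
By \eqref{eq-common}, $f-\tilde f$ is constant along every Lipschitz curve in $X$. It is thus constant on the closure of every Lipschitz-connected subset of $X$, and it takes at most countably many values.
\end{proof}

\subsection{End of the proof of Theorem \ref{theoA}}

By Lemma \ref{lem-laplace} and Proposition \ref{prop-balanced}, accumulation points exist and are balanced Kantorovich pairs. Consider two balanced pairs with $f(x_*)=\tilde f(x_*)=0$. By Propositions \ref{prop-interval} and \ref{prop-null}, the range of $f-\tilde f$ is an interval of measure zero. So $f=\tilde f$, and then $g=\tilde g$ because $\Gamma$ projects onto $Y$. The relatively compact family $(f_\eps,g_\eps)$ has only one accumulation point as $\eps\to0$, and therefore converges. The large deviation principle follows from Lemma \ref{lem-laplace}. \qed

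\bigskip
With finitely many pieces we obtain the counterpart of the first theorem of \cite{LM}.

\begin{proposition}\label{prop-eigen}
Let $c$ be semiconcave. Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$, $n\ge2$, be partitions of $X$ and $Y$ into non-empty compact sets with $\Gamma\subset\bigcup_iX_i\times Y_i$. Suppose that each $X_i$ is the closure of a Lipschitz-connected set. Pick any Kantorovich pair $(f^0,g^0)$, and set $a_{ii}=-\infty$ and $a_{ij}=-\min_{X_i\times Y_j}I^0$ for $i\ne j$. Then
$$\lim_{\eps\to0}\eps\log\pi_\eps\Big(\bigcup_{i\ne j}X_i\times Y_j\Big)$$
is the Max-Plus eigenvalue of the matrix $(a_{ij})$.
\end{proposition}

\begin{proof}
By Case 2 above, the selected pair is $f=f^0+u_i$ on $X_i$ and $g=g^0-u_i$ on $Y_i$, for some numbers $u_i$. Set $b_{ij}=a_{ij}+u_i-u_j$. By \eqref{eq-laplace} the limit is $\max_{i,j}b_{ij}$. Each $(X_j,Y_j)$ is a cut, so $\max_kb_{jk}=\max_ib_{ij}$. A maximal entry $b_{ij}$ is thus followed by a maximal entry $b_{jk}$, and there is a cycle of maximal entries. Hence the limit is the largest mean of $(b_{ij})$ along a cycle. Cycle means are the same for $(a_{ij})$, and the largest one is the eigenvalue by \cite[Th.~3.23]{BCOQ}.
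\end{proof}

For $n=2$ the selection is simply $u_1-u_2=\frac12(a_{21}-a_{12})$.

\begin{remark}\label{rem-perturb}
Lemma \ref{lem-laplace} and Proposition \ref{prop-balanced} hold along any sequence $\eps_n\to0$, with the same proofs, if the cost at temperature $\eps$ is a continuous function $c_\eps$ converging uniformly to $c$. The limit in Theorem \ref{theoA} is then unchanged, however slow this convergence is.
\end{remark}

\section{Proof of Theorem \ref{theoB}}\label{sec-B}

From now on the cost is quadratic. The support will be a variant of Whitney's arc \cite{Whitney}, on which Sard's theorem fails. Making the selection alternate from one scale to the next is a familiar strategy for lattice systems (see \cite{CH,CRL}).

\subsection{Technical results}

Let $\psi\in C^1(\R^d)$ have a $K$-Lipschitz gradient, and let $\tau>0$ with $\tau K<1$. Then
$$T(x)=x+\tau\nabla\psi(x)$$
is a bi-Lipschitz homeomorphism of $\R^d$ and the gradient of a convex function. We shall always take $\nu=T_\#\mu$.

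\begin{lemma}\label{lem-select}
Let $X\subset\R^d$ be a compact set which is a finite union of closures of Lipschitz-connected sets. Let $u:X\to\R$ be constant on each connected component, and set
\begin{equation}\label{eq-E}
E(x,x')=\tfrac12|x-x'|^2+\tau\big[(\psi+u)(x)-(\psi+u)(x')-\langle\nabla\psi(x'),x-x'\rangle\big].
\end{equation}
Suppose that $E\ge0$ on $X\times X$, and that $\min_{A\times A^c}E=\min_{A^c\times A}E$ for every union $A$ of components other than $\emptyset$ and $X$. Then, for every $\mu$ with support $X$, $f_\eps$ converges on $X$ to $-\tau(\psi+u)$, up to a constant.
\end{lemma}

\begin{proof}
Set $f=-\tau(\psi+u)$ and $g(Tx')=c(x',Tx')-f(x')$. Expanding the squares gives $I(x,Tx')=E(x,x')$. Since $E$ vanishes on the diagonal, $(f,g)$ is a Kantorovich pair.

Let $(A,B)$ be a cut. Then $A$ and $A'=T^{-1}B$ are unions of components and have the same $\mu$-measure. If $A=A'$, \eqref{eq-balance} is our assumption. Otherwise both $A\setminus A'$ and $A'\setminus A$ are non-empty, because each component has positive measure, and both sides of \eqref{eq-balance} are zero. So the pair is balanced and the second case of Theorem \ref{theoA} applies.
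\end{proof}

Fix two points $a$ and $b$. We write $\Delta_\eps(\mu)=f_\eps(a)-f_\eps(b)$, where $f_\eps$ is the potential for $(\mu,T_\#\mu)$.

\begin{lemma}\label{lem-superpose}
Let $\rho_k$, $k\ge0$, be probabilities with increasing compact supports $X_k$. Suppose that there are numbers $\delta_k$ such that $\lim_{\eps\to0}\Delta_\eps(\mu)=\delta_k$ for every $\mu$ with support $X_k$. Then, given positive numbers $\bar m_k$, there are a summable sequence $m_k\in(0,\bar m_k]$ and a sequence $\eps_k\to0$ such that $\mu=\sum m_k\rho_k/\sum m_k$ satisfies
$$|\Delta_{\eps_k}(\mu)-\delta_k|\le2^{-k}\quad\text{for all }k .$$
Moreover $e^{|x|^2}$ is integrable for $\mu$ and for $T_\#\mu$.
\end{lemma}

\begin{proof}
Decreasing the $\bar m_k$, we may assume that $\sum\bar m_k\int(e^{|x|^2}+e^{|Tx|^2})\,d\rho_k$ is finite. Let $\mu_k$ be the probability proportional to $\sum_{j\le k}m_j\rho_j$. We choose $m_k$ and $\eps_k$ by induction so that
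$$|\Delta_{\eps_j}(\mu_k)-\delta_j|<2^{-j}\quad\text{for all }j\le k .$$
Take $m_0=\bar m_0$. For $k\ge1$, Lemma \ref{lem-stab} shows that the inequalities with $j<k$ pass from $\mu_{k-1}$ to $\mu_k$ if $m_k$ is small enough. Once $m_k$ is fixed, $\mu_k$ has support $X_k$, so the inequality with $j=k$ holds for some $\eps_k<2^{-k}$. Finally we let $k\to\infty$ for fixed $j$ and apply Lemma \ref{lem-stab} again.
\end{proof}

\subsection{Construction of the supports}

\subsubsection{The model cell}

Let $Q$ be the closed unit ball of $\R^d$, and set $a=-e_1$, $b=e_1$. The shell $\{\frac12<|x|<1\}$ contains of the order of $L^d$ disjoint closed balls of radius $1/L$. Since $d\ge3$, we can fix an integer $L\ge2$ such that it contains
$$N=L^2$$
such balls $Q_1,\dots,Q_N$. Let $S_i$ be the homothety of ratio $1/L$ which maps $Q$ onto $Q_i$. Set $a_i=S_ia$ and $b_i=S_ib$, and also $b_0=a$ and $a_{N+1}=b$.

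Let $G$ be the shell with the balls $Q_i$ removed. This open set is connected, and it remains connected after removing finitely many segments, because $d\ge3$. We can therefore choose, one after the other, polygonal arcs
$$\text{from $b_i$ to $a_{i+1}$ $(0\le i\le N)$},\qquad\text{from $a$ to $-\tfrac12e_1$},\qquad\text{from $b$ to $\tfrac12e_1$},$$
which apart from their endpoints lie in $G$ and are pairwise disjoint.

We thicken each arc as follows. Around each of its points $x\in G$ take the open ball whose radius is one third of the distance from $x$ to the union of $\partial G$ and the other arcs. Then take the closure of the union of these balls. We obtain sets $W_0,\dots,W_N$ and $V^-$, $V^+$, in the order above. Each one is the closure of a connected open set and meets $\partial G$ only at the endpoints of its arc. They are pairwise disjoint, except that $V^-\cap W_0=\{a\}$ and $V^+\cap W_N=\{b\}$.

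For $0\le\ell<1$, let $P^\pm_\ell$ be the union of $V^\pm$ and the closed ball with diameter $[\pm\frac\ell2e_1,\pm\frac12e_1]$. These sets are connected, $P^\pm_\ell\subset P^\pm_0$, and $P^-_0\cap P^+_0=\{0\}$. By compactness, for all small $\ell>0$,
\begin{equation}\label{eq-gap}
x\in P^-_\ell,\ x'\in P^+_\ell,\ |x-x'|<2\ell\quad\Longrightarrow\quad x,x'\in B(0,\tfrac14).
\end{equation}
In particular $\dist(P^-_\ell,P^+_\ell)=\ell$. We only consider such values of $\ell$, and write $P^\pm=P^\pm_\ell$.

Thus $a$ and $b$ are almost connected in two ways: through the narrow gap between $P^-$ and $P^+$, and through the $N$ small balls placed in series.

\subsubsection{Iteration}

We define
$$X_0=P^-\cup P^+,\qquad X_{k+1}=X_0\cup\bigcup_{i=0}^NW_i\cup\bigcup_{i=1}^NS_iX_k,$$
and a \emph{label} $t:X_k\to[0,1]$ by
$$t=0\text{ on }P^-,\quad t=1\text{ on }P^+,\quad t=\frac iN\text{ on }W_i,\quad t\circ S_i=\frac{i-1+t}{N}.$$
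The sets in the union only meet at the points $a$, $b$, $a_i$, $b_i$, where the definitions agree. For a word $w=i_1\dots i_m$ of length $|w|=m\ge0$, set $S_w=S_{i_1}\circ\dots\circ S_{i_m}$. The following facts are immediate by induction.
\begin{itemize}
\item $X_k\subset X_{k+1}\subset Q$, with compatible labels, and $X_{k+1}\cap Q_i=S_iX_k$.
\item $X_k$ is a finite union of closures of connected open sets. It does not meet the balls $S_wQ$ with $|w|=k+1$.
\item The components of $X_k$ are the level sets $\{t=jN^{-k}\}$, $0\le j\le N^k$.
\item For each $j<N^k$ there is a word $w$ of length $k$ such that $S_wP^-$ has label $jN^{-k}$ and $S_wP^+$ has label $(j+1)N^{-k}$.
\end{itemize}
We set $\ell_k=\ell L^{-k}$.

\begin{lemma}\label{lem-sep}
If $\ell$ is small enough, then for every $k$ and all $x,x'\in X_k$ with $t(x)<t(x')$:
\begin{enumerate}
\item $|x-x'|\ge\ell_k$ and $t(x')-t(x)\le\ell^{-2}|x-x'|^2$;
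\item if $|x-x'|<2\ell_k$, there is a word $w$ of length $k$ such that $x\in S_wP^-$, $x'\in S_wP^+$, and both points lie in $S_wB(0,\frac14)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the compact sets $\{a\}$, $\{b\}$, $P^\pm_0$, $W_i$ and $Q_i$, which do not depend on $\ell$. Let $\kappa_1\in(0,1)$ be smaller than the distance between any two of them which are disjoint. In every $X_k$, the points of $B(a,\kappa_1)$ lie in $P^-\cup W_0$ and have label $0$. Likewise those of $B(b,\kappa_1)$ have label $1$. Hence the points of $S_iX_k$ in $B(a_i,\kappa_1/L)$ have the label of $W_{i-1}$, and those in $B(b_i,\kappa_1/L)$ have the label of $W_i$.

Let $\kappa\in(0,\kappa_1)$ be smaller than all the positive numbers
$$\dist\big(W_{i-1},Q_i\setminus B(a_i,\kappa_1/L)\big),\qquad\dist\big(W_i,Q_i\setminus B(b_i,\kappa_1/L)\big).$$
Two points of $X_k$ with different labels, at distance less than $\kappa$, are then either in the same $Q_i$, or one in $P^-$ and the other in $P^+$. We take $\ell\le\kappa$. Then two points of any $X_k$ with different labels which are not in the same $Q_i$ are at distance at least $\ell$.

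Now let $w$ be the longest word such that $m:=|w|\le k$ and $x,x'\in S_wX_{k-m}$. The previous sentence applies to $S_w^{-1}x$ and $S_w^{-1}x'$, so $|x-x'|\ge\ell L^{-m}$. On the other hand $t(x')-t(x)\le N^{-m}=L^{-2m}$. This proves item 1. If $|x-x'|<2\ell_k$, then $m=k$ because $L\ge2$, and item 2 follows from \eqref{eq-gap}.
\end{proof}

\subsection{End of the proof of Theorem \ref{theoB}}

Fix $\ell$ as in Lemma \ref{lem-sep}. Let $\chi\in C_c^\infty(B(0,\frac12))$ be equal to $1$ in a neighborhood of $P^-\cap\overline B(0,\frac14)$ and to $0$ in a neighborhood of $P^+$. Let $\sigma_k=1$ for odd $k$ and $\sigma_k=0$ for even $k$. We set
$$\psi=\sum_w\sigma_{|w|}\,N^{-|w|}\,\chi\circ S_w^{-1},$$
where the sum runs over all finite words. The balls $S_wB(0,\frac12)$ are pairwise disjoint. As $N=L^2$, the Hessian of every partial sum is bounded by $K=\sup\|D^2\chi\|$. The series converges in $C^1$, so $\nabla\psi$ is $K$-Lipschitz. We fix $\tau>0$ with $\tau(K+\ell^{-2})\le\frac14$. This defines $T$.

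\begin{proposition}\label{prop-stage}
For every probability $\mu$ with support $X_k$ we have $\lim_{\eps\to0}\Delta_\eps(\mu)=\tau\sigma_k$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem-select} with $u=\sigma_kt$. Item 1 of Lemma \ref{lem-sep} and the choice of $\tau$ give
$$E(x,x')\ge\tfrac14|x-x'|^2\quad\text{on }X_k\times X_k .$$

Let $x$ and $x'$ have different labels. If $|x-x'|\ge2\ell_k$, then $E(x,x')\ge\ell_k^2$. Otherwise they are, in some order, as in item 2 of Lemma \ref{lem-sep}. Then $\nabla\psi$ vanishes at both points. From the point in $S_wP^-$ to the point in $S_wP^+$, $\psi$ decreases by $\sigma_kN^{-k}$ and $u$ increases by the same amount. So the bracket in \eqref{eq-E} is zero and $E(x,x')=E(x',x)=\frac12|x-x'|^2$.

This shows that $E\ge\frac12\ell_k^2$ between distinct components, and that this value is attained in both directions between any two components with consecutive labels. Every non-trivial union $A$ of components separates two consecutive labels. Hence
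$$\min_{A\times A^c}E=\min_{A^c\times A}E=\tfrac12\ell_k^2 .$$
By Lemma \ref{lem-select}, $f_\eps$ converges to $-\tau(\psi+\sigma_kt)$ up to a constant. To conclude, note that $\psi(a)=\psi(b)=0$, $t(a)=0$ and $t(b)=1$.
\end{proof}

The set $X_k$ is the closure of its interior, so it is the support of a probability $\rho_k$ with a $C^\infty$ density. In a neighborhood of $X_k$ only the words with $|w|\le k$ contribute to $\psi$. Hence $T$ is a smooth diffeomorphism there, and $T_\#\rho_k$ also has a $C^\infty$ density. It is supported in $T(Q)=Q$. Choose $\bar m_k>0$ such that both densities, multiplied by $\bar m_k$, have $C^k$-norm at most $2^{-k}$.

Let $\mu$ be given by Lemma \ref{lem-superpose}, and let $\nu=T_\#\mu$. Both have $C^\infty$ densities supported in $Q$. Since $T$ is the gradient of a convex function, it induces the unique optimal plan by Brenier's theorem \cite{Brenier}. This is item 1. By Proposition \ref{prop-stage}, $f_{\eps_k}(a)-f_{\eps_k}(b)$ tends to $0$ along even $k$ and to $\tau$ along odd $k$. As $a,b\in\supp\mu$, Corollary \ref{cor-two} gives items 2 and 3. \qed

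\section{Proof of Theorem \ref{theoC}}\label{sec-C}

It is enough to treat $d=2$, since the plane embeds isometrically in $\R^d$. We identify $\R^2$ with $\mathbb C$.

\subsection{A family of hexagons}

Set $\alpha_0=\alpha_1=8$ and $\alpha_2=\dots=\alpha_5=1$. Let $(z_j(t))_{j\in\mathbb Z/6\mathbb Z}$ be the solution of the linear system
$$z_j'=\frac{\alpha_j}{i\sqrt3}\,(z_{j+1}-z_{j-1}),\qquad z_j(0)=e^{ij\pi/3}.$$
Then $z_j'(0)=\alpha_jz_j(0)$, and $\langle z_j',z_{j+1}\rangle=\langle z_j',z_{j-1}\rangle$ at all times. We set
$$\phi_j(t)=\frac14+\int_0^t\langle z_j'(r),z_{j\pm1}(r)\rangle\,dr,\qquad J_{jl}(s,t)=\phi_j(s)+\phi_l(t)-\langle z_j(s),z_l(t)\rangle .$$
Let $l=j\pm1$. The function $t\mapsto J_{jl}(t,t)$ vanishes at $0$ and has zero derivative. Moreover $\partial_sJ_{jl}(s,t)=\langle z_j'(s),z_l(s)-z_l(t)\rangle$. Therefore
\begin{equation}\label{eq-J}
J_{jl}(s,t)=\int_t^s\!\!\int_t^r\langle z_j'(r),z_l'(r')\rangle\,dr'\,dr .
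\end{equation}
For such $j,l$ we set $w_{jl}(t)=1+\exp\big(-\frac12\langle z_j'(t),z_l'(t)\rangle\big)$, and we define $q(t)\in(0,1)$ by
\begin{equation}\label{eq-q}
\Big(\frac{q(t)}{1-q(t)}\Big)^3=\prod_{j\text{ even}}\frac{w_{j,j+1}(t)}{w_{j,j-1}(t)} .
\end{equation}
We have $\langle z_j'(0),z_l'(0)\rangle=\alpha_j\alpha_l/2\ge\frac12$. At $t=0$ the right-hand side of \eqref{eq-q} is
$$\frac{(1+e^{-16})(1+e^{-1/4})}{(1+e^{-2})^2}>1,$$
so $q(0)>\frac12$. Finally $J_{j,j+3}(0,0)=\frac32$. We can thus fix $\theta>0$ and $\eta>0$ such that the $z_j$ are injective on $[0,\theta]$, the arcs $Z_j=z_j([0,\theta])$ are pairwise disjoint, and for $s,t\in[0,\theta]$
\begin{equation}\label{eq-theta}
J_{j,j\pm1}(s,t)\ge\tfrac18(s-t)^2,\qquad J_{j,j+3}(s,t)\ge1,\qquad q(t)\ge\tfrac12+3\eta .
\end{equation}

For a probability $m$ on $[0,\theta]$ we consider the marginals
$$\mu_m=\frac13\sum_{j\text{ even}}(z_j)_\#m,\qquad\nu_m=\frac13\sum_{j\text{ odd}}(z_j)_\#m .$$
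Let $p_\eps(m)$ be the mass which their entropic plan gives to $\bigcup_{j\text{ even}}Z_j\times Z_{j+1}$. It is the proportion of mass which turns counterclockwise. The arcs being disjoint, $p_\eps(m)$ is the integral of a fixed bounded continuous function against the plan. By Lemma \ref{lem-stab}, it is weakly continuous in $m$ for each $\eps$.

\subsection{Simple and doubled atoms}

\begin{lemma}\label{lem-atoms}
Let $m=\sum_nm_n\delta_{t_n}$ be a probability with finitely many distinct atoms $t_n\in[0,\theta)$. For small $\eps$ set $m^\eps=\frac12\sum_nm_n(\delta_{t_n}+\delta_{t_n+\sqrt\eps})$. Then
$$\lim_{\eps\to0}p_\eps(m)=\frac12,\qquad\lim_{\eps\to0}p_\eps(m^\eps)=\sum_nm_nq(t_n).$$
\end{lemma}

\begin{proof}
We begin with $m^\eps$. We index the atoms $z_j(t_n+\sigma\sqrt\eps)$ by $(j,n,\sigma)$, with $\sigma\in\{0,1\}$. The couplings then form a polytope of matrices $(\pi_e)$ which does not depend on $\eps$. The quadratic cost differs from $J$ by a function of $x$ plus a function of $y$. So the entropic plan minimizes
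$$\Phi_\eps(\pi)=\sum_e\pi_e\,(\log\pi_e+C^\eps_e),$$
where $C_e^\eps\ge0$ is the value of $J/\eps$ at the pair of atoms $e=((j,n,\sigma),(l,n',\sigma'))$. By \eqref{eq-J} and \eqref{eq-theta}, $C^\eps_e$ converges to
$$C_e=\begin{cases}0&\text{if }l=j\pm1,\ n=n',\ \sigma=\sigma',\\ \frac12\langle z_j'(t_n),z_l'(t_n)\rangle&\text{if }l=j\pm1,\ n=n',\ \sigma\ne\sigma',\\ +\infty&\text{otherwise.}\end{cases}$$
Let $\Phi$ be the corresponding functional, with $0\cdot\infty=0$. If $\pi_\eps\to\pi$ along a sequence and $\Phi(\pi')<\infty$, then
$$\Phi(\pi)\le\liminf\Phi_\eps(\pi_\eps)\le\lim\Phi_\eps(\pi')=\Phi(\pi').$$
So all accumulation points minimize $\Phi$.

A coupling with finite $\Phi$ only moves mass along the edges of the hexagons, one for each $n$. Each vertex of the $n$-th hexagon consists of two atoms, with total mass $m_n/3$. Hence there is $q_n\in[0,1]$ such that, for all even $j$, the edge $(j,j+1)$ carries the mass $q_nm_n/3$ and the edge $(j,j-1)$ carries $(1-q_n)m_n/3$.

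By Jensen's inequality, the four entries of an edge $(j,l)$ of total mass $M$ contribute at least $M\log\big(M/(2w_{jl}(t_n))\big)$ to $\Phi$. Equality holds when they are proportional to $e^{-C_e}$. This choice gives the same mass to the two atoms of each vertex, so it is compatible with the marginals for every value of $q_n$. For a minimizer of $\Phi$, the number $q_n$ therefore minimizes the strictly convex function
$$r\mapsto\sum_{j\text{ even}}\Big[r\log\frac r{w_{j,j+1}(t_n)}+(1-r)\log\frac{1-r}{w_{j,j-1}(t_n)}\Big].$$
Its critical point is given by \eqref{eq-q}. So $q_n=q(t_n)$, which proves the second limit.

For $m$ the argument is the same, with one entry for each edge and $C_e=0$ on it. The function to minimize is $3[r\log r+(1-r)\log(1-r)]$, and $q_n=\frac12$.
\end{proof}

\subsection{End of the proof of Theorem \ref{theoC}}

In the compact metrizable space of probabilities on $[0,\theta]$, consider the sets
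$$U_k=\bigcup_{\eps<1/k}\{m:\ p_\eps(m)<\tfrac12+\eta\},\qquad V_k=\bigcup_{\eps<1/k}\{m:\ p_\eps(m)>\tfrac12+2\eta\}.$$
They are open. The measures $m$ of Lemma \ref{lem-atoms} are dense, and $m^\eps\to m$ as $\eps\to0$. That lemma and \eqref{eq-theta} show that $U_k$ and $V_k$ are dense. By Baire's theorem some $m$ belongs to all of them. For this $m$, $p_\eps(m)$ has no limit, so the entropic plans for $(\mu_m,\nu_m)$ do not converge. \qed

\begin{remark}
By Theorem \ref{theoA}, in this example the potentials converge and the large deviation principle holds. In Theorem \ref{theoB} the plans converge and the potentials do not. Thus neither kind of selection implies the other.
\end{remark}

\appendix

\section{About the hypothesis in Theorem \ref{theoA}}\label{sec-app}

One may ask whether compactness of the supports can be replaced by a moment condition. The next example shows that it cannot, even in the plane, with Gaussian tails and with supports made of two Lipschitz-connected components.

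\begin{example}
For $i\ge0$ let $R_i=\{4i\}\times[0,1]$, with tip $p_i=(4i,1)$. We define increasing compact sets by
\begin{align*}
X_{2n}&=\big([0,4n]\times\{0,3\}\big)\cup R_0\cup\dots\cup R_n&&(n\ge0),\\
X_{2n-1}&=\big([0,4n]\times\{0,3\}\big)\cup R_0\cup\dots\cup R_{n-1}\cup\{p_n\}&&(n\ge1).
\end{align*}
The components of $X_k$ are a comb $C$, the upper segment $S$ and, for odd $k$, the point $p_n$. The distance from $p_n$ to $C$ is $1$, and the distance from $S$ to each other component is $2$.

Let $\chi\in C_c^\infty((0,3))$ be equal to $1$ on $[\frac12,2]$, and set $\psi(x)=\chi(x_2)$. We apply Lemma \ref{lem-select} with $u=0$ on $C$ and
$$u|_S=1\quad\text{for even }k,\qquad u|_S=\tfrac12,\ \ u(p_n)=-1\quad\text{for odd }k .$$
Inside one component $E\ge0$. Consider two components at distance $D$. For pairs of their points with $|x-x'|<D+\frac12$, $\nabla\psi$ vanishes at both points and $\psi$ has the same values as at a closest pair. For the other pairs $E\ge\frac{1-\tau K}2(D+\frac12)^2-2\tau$. So for a small $\tau$, independent of $k$, the minimum of $E$ is attained at the closest pairs.

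For even $k$, this minimum is $2$ on $C\times S$ and on $S\times C$. For odd $k$ it is
$$\begin{array}{ll}
\frac12&\text{on }C\times\{p_n\}\text{ and }\{p_n\}\times C,\\[2pt]
2-\frac\tau2&\text{on }S\times C\text{ and }\{p_n\}\times S,\\[2pt]
2+\frac\tau2&\text{on }C\times S\text{ and }S\times\{p_n\}.
\end{array}$$
In both cases the assumptions of Lemma \ref{lem-select} hold. With $a=(0,0)$ and $b=(0,3)$ we get $\delta_k=\tau$ for even $k$ and $\delta_k=\tau/2$ for odd $k$. Lemma \ref{lem-superpose}, applied to any probabilities $\rho_k$ with supports $X_k$, produces marginals which integrate $e^{|x|^2}$ and for which $f_\eps(a)-f_\eps(b)$ has no limit.
\end{example}

\end{document}
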